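# Dynamical scaling and explosive shattering for the nonlinear fragmentation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the dynamical scaling hypothesis for the collision-induced fragmentation equation with power-law daughter distributions. The self-similar profile is unique up to dilation, and it attracts every solution whose initial datum satisfies two moment conditions. The result covers the non-solvable kernels $x^\alpha y^\beta+x^\beta y^\alpha$ for all $0\le\alpha<\beta\le1$, as well as the hard-sphere, shear and turbulent kernels. When the homogeneity is below one, all the mass turns to dust at a single instant, and it does so self-similarly. When the homogeneity exceeds one, we prove the scaling hypothesis for general homogeneous daughter distributions.

## 1. Introduction

Collision-induced fragmentation without mass transfer is described by
$$
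\partial_tu=\mathcal F\big(\mathcal B[u]\,u\big),\tag{1}
$$
where
$$
\mathcal B[u](x)=\int_0^\infty\Phi(x,y)u(y)\,dy,\qquad 
\mathcal F\phi(x)=\int_x^\infty b\Big(\frac xy\Big)\phi(y)\frac{dy}y-\phi(x).
$$
Here $u(t,x)$ is the density of particles of size $x$, $\Phi$ is the collision kernel, and $b$ is the daughter distribution. The standard choice is the power law $b(z)=(\nu+2)z^\nu$.

Let $\Phi$ be homogeneous of degree $\lambda=\alpha+\beta$, with $\Phi\sim x^\alpha y^\beta$ for $x\ll y$. The *dynamical scaling hypothesis*, which goes back to Cheng and Redner [7], asserts that solutions forget their initial data and approach the form $s(t)^{-2}G(x/s(t))$. For power-law $b$, Ernst and Pagonabarraga [8] predicted scaling in the whole triangle $0\le\alpha\le\beta\le1$, except at the corner $(0,0)$. They also predicted that for $\lambda<1$ shattering is *explosive*: mass is conserved up to a finite time and then disappears all at once.

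### Previous results

* For product kernels, a change of time makes (1) linear [7, 8, 15]. Convergence to self-similarity then follows from the linear theory [5, 9, 10].
* Explicit self-similar solutions are known for a few other kernels, such as $x^\beta+y^\beta$ [8, 15].
* For $\Phi=x^\alpha y^\beta+x^\beta y^\alpha$, Giri and Laurençot [12] proved existence, uniqueness and non-existence results, and showed that the lifetime is finite when $\lambda<1$. Giri, Jaiswal and Laurençot [11] extended this theory to non-integrable daughter distributions. See [1] for more recent work on well-posedness.
* For the same kernels with $\lambda>1$, Jaiswal and Giri [14] proved by compactness that at least one self-similar profile exists.

To my knowledge, no general uniqueness or convergence theorem, even a local one, was known beyond the exactly solvable cases. Nor was it known what happens at the end of the lifetime when $\lambda<1$.

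### Assumptions

Throughout, $0\le\alpha\le\beta\le1$, $\lambda=\alpha+\beta\in(0,2)$ and $\delta=\beta-\alpha$. Only two corners are excluded. For $\Phi=1$ scaling fails [8], and for $\Phi=xy$ the equation is linear.

**(K)** $\Phi(x,y)=(xy)^\alpha\Psi(x,y)$, where $\Psi$ is continuous on $[0,\infty)^2$, symmetric and homogeneous of degree $\delta$, with $\Psi(1,0)=1$. On $(0,\infty)^2$ the function $\Psi$ is $C^2$ and satisfies
$$
\Psi_x\ge0,\qquad 0\le\Psi\Psi_{xy}\le\Psi_x\Psi_y .
$$

The normalisation $\Psi(1,0)=1$ only fixes the unit of time. Condition (K) holds for $\Psi=1$. It also holds for $\Psi=\prod_i(x^{q_i}+y^{q_i})^{n_i}$ whenever $n_i>0$ and $0<q_i\le\delta=\sum n_iq_i$. Indeed, put $\theta_i=x^{q_i}/(x^{q_i}+y^{q_i})$ and $\bar\theta=\sum n_iq_i\theta_i/\delta$. By concavity,
$$
0\le -xy\,\partial_{xy}\log\Psi=\sum n_iq_i^2\theta_i(1-\theta_i)\le\delta^2\bar\theta(1-\bar\theta)=xy\,\Psi_x\Psi_y/\Psi^2 .
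$$
So (K) includes $x^\alpha y^\beta+x^\beta y^\alpha$ and the hard-sphere, shear and turbulent kernels
$$
(x^{1/3}+y^{1/3})^2,\qquad (x^{1/3}+y^{1/3})^3,\qquad (x^{1/3}+y^{1/3})^2(x^{2/9}+y^{2/9})^{1/2}.
$$

**(B)** $b\ge0$ is measurable on $(0,1)$, $\int_0^1zb\,dz=1$, and $h:=\int_0^1z^\alpha b\,dz-1<\infty$.

For the power law this means $\alpha+\nu+1>0$, so non-integrable daughter distributions are allowed. The condition cannot be relaxed: if $h=\infty$, the first generation of fragments already makes $\mathcal B[u]$ infinite. Compare the non-existence theorem in [11].

Write
$$
m_k(g)=\int_0^\infty x^kg\,dx,\qquad \|g\|=\int_0^\infty(x^\alpha+x)|g|\,dx,\qquad \mathcal P=\{g\ge0:\ \|g\|<\infty,\ m_1(g)=1\}.
$$
An initial datum $u_0\in\mathcal P$ is *admissible* if $m_{1+\varepsilon}(u_0)<\infty$ for some $\varepsilon>0$.

A *solution* is a function $u\ge0$ that satisfies (1) in time-integrated form for a.e. $x$, with $m_1(u(t))\le1$ and $m_\alpha(u(t))$ locally bounded. This includes the mass-conserving weak solutions of [11, 12].

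A *profile* with *speed* $\mu>0$ is a $G\in\mathcal P$ such that $s^{-2}G(x/s)$ solves (1) when $\dot s=-\mu s^\lambda$. Its dilation $r^{-2}G(\cdot/r)$ is then a profile with speed $r^{\lambda-1}\mu$.

### Results

**Theorem 1 (explosive shattering).** *Assume (K) and (B). Every admissible $u_0$ generates a unique maximal solution, defined on an interval $[0,t_*)$. It conserves mass, and $t_*<\infty$ if and only if $\lambda<1$. In that case, for every $k\ge\alpha$,*
$$
m_k(u(t))\asymp(t_*-t)^{\frac{k-1}{1-\lambda}}\qquad\text{as }t\uparrow t_* .
$$
*In particular, $\int_\eta^\infty xu(t,x)\,dx\to0$ for every $\eta>0$. Thus the entire mass turns to dust at time $t_*$.*

**Theorem 2 (dynamical scaling).** *Assume (K), (B) and one of the following:*

1. *$b(z)=(\nu+2)z^\nu$;*
2. *$\lambda>1$.*

*Then there is a profile $G$, and it is unique up to dilation. Let $\mu$ be its speed. For every admissible $u_0$ there is a function $s(t)\downarrow0$, with $-\dot s/s^\lambda\to\mu$, such that*
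$$
\big\|\,s(t)^2u(t,s(t)\,\cdot)-G\,\big\|\longrightarrow0\qquad\text{as }t\uparrow t_* .
$$
*If $\alpha>0$, the left side is $O(s(t)^\gamma)$ for some $\gamma>0$.*

The condition on $s$ gives
$$
s\sim\big(\mu(1-\lambda)(t_*-t)\big)^{\frac1{1-\lambda}}\ \ (\lambda<1),\qquad 
\log s\sim-\mu t\ \ (\lambda=1),\qquad 
s\sim\big(\mu(\lambda-1)t\big)^{-\frac1{\lambda-1}}\ \ (\lambda>1).
$$
In case 1 the profile is $G=Cx^\nu\exp\big(-\mu^{-1}\int_1^x\mathcal B[G]\,dy/y\big)$, as predicted in [8]. For the hard-sphere kernel, for example, it is a dilation of
$$
G(x)=Cx^{\nu-A_2}\exp\big(-6A_1x^{1/3}-\tfrac32x^{2/3}\big),\qquad A_j=m_{j/3}(G)/m_0(G).
$$
When $\lambda\le1$ and $b$ is not a power law, we prove Theorem 1 but not convergence to a profile. We obtain no rate of convergence when $\alpha=0$.

### Method

The proof of case 1 has three ingredients.

* A solution-dependent clock fixes the breakage rate of very large particles. In this clock the nonlinearity is a negative feedback.
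* The logarithmic slope of the solution obeys a maximum principle (Lemma 5), in the spirit of the Aronson–Bénilan estimate [3]. This traps the dynamics between the iterates of an order-reversing map.
* The symmetry of $\Phi$ rules out two-cycles of that map when $\alpha>0$. When $\alpha=0$ two-cycles do exist, and a strict form of the maximum principle finishes the proof.

Reducing a negative feedback to the absence of two-cycles is the small-gain idea of Angeli and Sontag [2]. We also use the tagged fragment [4, 10] and Harris's theorem [13], which was applied to linear growth-fragmentation equations in [6]. Case 2 rests on a different comparison, proved by coupling.

Below, $D=x\partial_x$, and $c,C$ denote positive constants.

## 2. The linear equation with a prescribed rate

We study
$$
\partial_\tau g+Dg+2g=\mathcal F(ag),\tag{2}
$$
understood in Duhamel form along the characteristics $\dot x=x$.

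A *rate* is a measurable function $a(\tau,x)$, continuous and nondecreasing in $x$, such that for some $\Lambda$
$$
\Lambda^{-1}x^\beta\le a(\tau,x)\le\Lambda(x^\alpha+x^\beta).\tag{3}
$$
It is *tame* if, for some $x_0>0$, $\vartheta\in(0,1)$ and $\Lambda'$,
$$
h\int_\sigma^\tau a(r,x_0)\,dr\le\vartheta(1-\alpha)(\tau-\sigma)+\Lambda'\qquad\text{for all }\sigma\le\tau.\tag{4}
$$
If $\alpha>0$, every rate is tame, with constants depending only on $\Lambda$: take $x_0$ small. For any $\alpha$, the same is true on a fixed bounded time interval. Put
$$
|a|_*=\sup_{x>0}\frac{|a(x)|}{x^\alpha+x^\beta}.
$$

Let $\Theta$ have density $zb(z)$ on $(0,1)$. Let $X_\tau$ grow according to $\dot X=X$ and jump at rate $a(\tau,X)$. At each jump it is multiplied by an independent copy of $\Theta$. Since $X_\tau\le e^{\tau-\sigma}X_\sigma$, there is no explosion.

If $X_\sigma$ has density $xg_0$, we write the density of $X_\tau$ as $x\,U_a(\tau,\sigma)g_0$, and we extend $U_a$ linearly. Expanding in the number of jumps shows that, for $g_0\ge0$, $U_a(\cdot,\sigma)g_0$ is the smallest nonnegative solution of (2). It conserves mass. Hence it is the only nonnegative solution whose mass does not exceed $m_1(g_0)$.

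**Lemma 3.** *Let $a$ be a rate, $g_0\in\mathcal P$ and $g(\tau)=U_a(\tau,\sigma)g_0$.*

(a) *For $p>0$,*
$$
m_{1+p}(g(\tau))\le C_p\big(1+(\tau-\sigma)^{-p/\beta}\big),
$$
$$
m_{1+p}(g(\tau))+\int_\tau^{\tau+1}m_{1+p+\beta}(g)\le C_p\big(1+m_{1+p}(g_0)\big).
$$

(b) *For $\alpha\le k\le1$, we have $m_k(g(\tau))\ge c\min\{1,m_k(g_0)\}$.*

(c) *If $a$ is tame, then $\|U_a(\tau,\sigma)\phi\|\le C\|\phi\|$. Moreover, there is $\omega>0$ such that $\|U_a(\tau,\sigma)\phi\|\le Ce^{-\omega(\tau-\sigma)}\|\phi\|$ whenever $m_1(\phi)=0$.*

(d) *If $\tilde a$ is a tame rate and $\tilde g=U_{\tilde a}(\cdot,\sigma)\tilde g_0$ with $\tilde g_0\in\mathcal P$, then*
$$
\|g(\tau)-\tilde g(\tau)\|\le Ce^{-\omega(\tau-\sigma)}\|g_0-\tilde g_0\|
+C\int_\sigma^\tau e^{-\omega(\tau-r)}|a(r)-\tilde a(r)|_*\,(m_\alpha+m_{1+\beta})(g(r))\,dr .
$$

*The constants depend on the rates only through the constants in (3) and (4). In (a) and (b) only the lower bound in (3) enters.*

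*Proof.* Fix $X_\sigma=x$. The rate is bounded on the region that can be reached in finite time. So, whenever $E\Theta^p<\infty$,
$$
\frac d{d\tau}EX_\tau^p=p\,EX_\tau^p+(E\Theta^p-1)\,E\big[a(\tau,X_\tau)X_\tau^p\big].\tag{5}
$$

(a) For $p>0$, the function $y=EX_\tau^p$ satisfies
$$
y'\le py-c\,EX_\tau^{p+\beta}\le py-c\,y^{1+\beta/p}.
$$
This gives (a) for a fixed starting point. Now integrate over $x$.

(b) For $\tau\le\sigma+1$ use $X_\tau\le eX_\sigma$. For later times use $EX_\tau^{k-1}\ge(EX_\tau)^{k-1}$ and (a).

(c) Let $W(x)=x^{\alpha-1}$. Since $\alpha<1$, we can choose $p\in(0,\beta)$ with $p\ge\lambda-1$. Then $a(\tau,x)W(x)\le a(\tau,x_0)W(x)+Cx^p$. By (5) and (a), $y=EW(X_\tau)$ satisfies
$$
y'\le\big(ha(\tau,x_0)-(1-\alpha)\big)y+C\big(1+(\tau-\sigma)^{-p/\beta}\big).
$$
Hence, by (4),
$$
EW(X_\tau)\le Ce^{-(1-\vartheta)(1-\alpha)(\tau-\sigma)}W(x)+C.\tag{6}
$$
This proves the first bound in (c). Fix $L\ge2$ such that (6) gives $EW(X_{\sigma+L})\le\frac12W(x)+K$.

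We claim that for every $R$ the laws of $X_{\sigma+L}$, for starting points in $\{W\le R\}$, have a common nonzero minorant that is uniform in $\sigma$ and $a$. By (a) and (6), there is $R'$ such that $X_{\sigma+L-1}\in[1/R',R']$ with probability at least $\frac12$.

Take a bounded, compactly supported, nonzero function $\pi\ge0$ lying below the density of $-\log\Theta$. Start from $x'\in[1/R',R']$ and consider the paths with exactly $n$ jumps in unit time, all with logarithmic size in the support of $\pi$. These paths stay in a compact set on which $a$ is bounded above and below. So the density of $\log(ex'/X_{\sigma+L})$ is at least $c_n\pi^{*n}$.

The function $\pi*\pi$ is continuous and positive on some interval $(\ell_1,\ell_2)$. Thus $\pi^{*2n}$ is continuous and positive on $(n\ell_1,n\ell_2)$. Choosing $n$ with $n(\ell_2-\ell_1)>2\log R'+2$ proves the claim.

We now use Harris's theorem in the form given in [13]. Suppose a Markov kernel $M$ satisfies $MW\le\frac12W+K$ and has a common minorant of mass $\eta>0$ on $\{W\le R\}$, for some $R>4K$. Then $M$ strictly contracts measures of total mass zero in the total variation norm with weight $1+\varrho W$. The number $\varrho>0$ and the contraction factor depend only on $K,R,\eta$. Applying this on consecutive time intervals of length $L$ proves (c).

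(d) We have
$$
U_a(\tau,\sigma)g_0-U_{\tilde a}(\tau,\sigma)g_0=\int_\sigma^\tau U_{\tilde a}(\tau,r)\,\mathcal F\big((a-\tilde a)g\big)(r)\,dr .
$$
For $g_0$ of bounded support this is the usual formula for bounded perturbations. It extends by dominated convergence whenever the right side of (d) is finite. The operator $\mathcal F$ is bounded for $\|\cdot\|$, and $m_1(\mathcal F\phi)=0$. Also $(x^\alpha+x^\beta)(x^\alpha+x)\le4(x^\alpha+x^{1+\beta})$. Now apply (c). ∎

## 3. The intrinsic clock and the proof of Theorem 1

By monotonicity, homogeneity and Euler's identity,
$$
\max(x,y)^\delta\le\Psi(x,y)\le\Psi(1,1)\max(x,y)^\delta,\qquad 0\le x\Psi_x\le\delta\Psi .\tag{7}
$$
For a probability measure $\rho$ on $[0,\infty)$ with finite moment of order $\delta$, put
$$
a_\rho(x)=x^\alpha\int\Psi(x,y)\,\rho(dy).
$$
Let $\mathcal K$ be the set of these functions. Each of them is $C^1$ on $(0,\infty)$ and satisfies
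$$
x^\beta\le a_\rho\le C\Big(x^\beta+x^\alpha\!\int y^\delta d\rho\Big),\qquad 
\alpha a_\rho\le Da_\rho\le\beta a_\rho,\qquad \lim_{x\to\infty}x^{-\beta}a_\rho(x)=1.\tag{8}
$$

For $g\in\mathcal P$ define
$$
\mathcal A[g]=\mathcal B[g]/m_\alpha(g).
$$
This equals $a_\rho$ with $\rho=y^\alpha g\,dy/m_\alpha(g)$. On any set $\{g\in\mathcal P:m_\alpha(g)\ge c_0\}$ we have
$$
|\mathcal A[g]|_*\le C,\qquad |\mathcal A[g]-\mathcal A[\tilde g]|_*\le C\|g-\tilde g\|,\tag{9}
$$
because $x^\beta\le x^\alpha+x$.

Let $u$ be a solution of (1). By Duhamel's formula, $m_\alpha(u(t))$ is locally bounded away from zero. Set
$$
s(t)=\Big(1+\beta\int_0^tm_\alpha(u)\Big)^{-1/\beta},\qquad \tau=-\log s,\qquad u(t,x)=s^{-2}g(\tau,x/s).
$$
By homogeneity, (1) is equivalent to (2) together with
$$
a(\tau)=\mathcal A[g(\tau)],\qquad g(0)=u_0,\qquad \dot s=-m_\alpha(g)\,s^\lambda,\qquad s(0)=1.\tag{10}
$$

**Well-posedness in the variable $\tau$.** We must solve $a=\mathcal Ma$, where $\mathcal Ma=\mathcal A[U_a(\cdot,0)u_0]$. By Lemma 3(b), there is $c_0>0$ such that $m_\alpha(U_a(\tau,0)u_0)\ge c_0$ for every rate $a\ge x^\beta$. So for large $\Lambda$, the map $\mathcal M$ preserves the set of rates with $x^\beta\le a\le\Lambda(x^\alpha+x^\beta)$.

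Work on a bounded time interval. By Lemma 3(a), Lemma 3(c) and Jensen's inequality, $(m_\alpha+m_{1+\beta})(U_au_0)$ is bounded in $L^{1+\varepsilon/\beta}(d\tau)$, uniformly in $a$. Put $p=1+\beta/\varepsilon$. Lemma 3(d), (9) and Hölder's inequality give
$$
|\mathcal Ma(\tau)-\mathcal M\tilde a(\tau)|_*^{\,p}\le C\int_0^\tau|a-\tilde a|_*^{\,p}\,dr .
$$
Hence some iterate of $\mathcal M$ is a contraction in the supremum norm. There is therefore a unique solution $(g,a)$, defined for all $\tau\ge0$.

**The rate $a$ is tame on $[0,\infty)$, and $m_\alpha(g)\asymp1$.** For $\alpha>0$, tameness is automatic and the bounds follow from Lemma 3(b),(c).

Let $\alpha=0$. From $\Psi_{xy}\ge0$ we get $\Psi(x,y)\ge\Psi(x,0)+\Psi(0,y)=x^\beta+y^\beta$. By (5),
$$
m_0'+m_0=\frac{h}{m_0}\iint\Psi(x,y)g(x)g(y)\,dx\,dy,
$$
and therefore
$$
2hm_\beta\le m_0'+m_0\le Cm_\beta\le Cm_0^{1-\beta}.
$$
The upper bound shows that $m_0$ is bounded. Dividing the lower bound by $m_0\ge c_0$ and integrating gives
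$$
h\int_\sigma^\tau\frac{m_\beta}{m_0}\le\frac12(\tau-\sigma)+C .
$$
By continuity and homogeneity, $\Psi(x,y)\le\frac54y^\beta+Cx^\beta$. Hence $a(\tau,x_0)\le\frac54m_\beta/m_0+Cx_0^\beta$, and (4) holds with $\vartheta=\frac34$ for small $x_0$.

**Conclusion.** By (10), the half-line $\tau\ge0$ corresponds to $0\le t<t_*$, where
$$
t_*=\int_0^\infty\frac{e^{(\lambda-1)\tau}}{m_\alpha(g(\tau))}\,d\tau .
$$
This is finite exactly when $\lambda<1$, and then $s\asymp(t_*-t)^{1/(1-\lambda)}$.

By Lemma 3 and Hölder's inequality, $m_k(g(\tau))\asymp1$ for $\tau\ge1$ and each $k\ge\alpha$. Since $m_k(u)=s^{k-1}m_k(g)$, the moment asymptotics follow. If $t_*<\infty$, then $m_\alpha(u)\to\infty$, so the solution is maximal. Finally, $\int_\eta^\infty xu\,dx\le m_2(u)/\eta\to0$. ∎

In Sections 4–6, $(g,a)$ denotes the solution just constructed.

## 4. A maximum principle for the slope

In Sections 4–6 we take $b(z)=\kappa z^\nu$, where $\kappa=\nu+2$. The *slope* of a positive function $\phi$ is $\nu-D\phi/\phi$.

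For a locally bounded measurable function $v\ge x^\beta$ on $(0,\infty)$, put
$$
q_v(x)=\exp\Big(-\int_1^xv(y)\frac{dy}y\Big).
$$
Then $x^\nu q_v$ has slope $v$. If its mass is finite, let $G_v$ be its multiple of mass one.

Let $\rho_v$ be the probability measure proportional to $x^{\alpha+\nu}q_v\,dx$. If this density is not integrable at $0$, let $\rho_v$ be the Dirac mass $\delta_0$. Define
$$
Tv=a_{\rho_v}\in\mathcal K .
$$
If $G_v\in\mathcal P$, then $Tv=\mathcal A[G_v]$.

For $w,\hat w\in\mathcal K$, write $w\preceq\hat w$ if both of the following hold:

* $x^{-\alpha}(\hat w-w)$ is nonnegative and nondecreasing;
* $\hat w/w$ is nonincreasing.

This is a partial order. If $w\preceq\hat w$, then $x^{-\beta}(\hat w-w)=(\hat w/w-1)\,x^{-\beta}w$ is nonincreasing by (8). So, with $d=\hat w(1)-w(1)$,
$$
d\,\min(x^\alpha,x^\beta)\le\hat w(x)-w(x)\le d\,\max(x^\alpha,x^\beta).\tag{11}
$$
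Put $w_0=a_{\delta_0}=x^\beta$ and $w_{n+1}=Tw_n$.

**Lemma 4.** *We have $w_0\preceq w$ for every $w\in\mathcal K$. If $v\le\hat v$ a.e., then $T\hat v\preceq Tv$.*

*Proof.* We show that $a_\rho\preceq a_{\rho'}$ if either $\rho=\delta_0$ or $d\rho'/d\rho$ is nondecreasing. This suffices, because $q_v/q_{\hat v}$ is nondecreasing.

In both cases $\rho'$ dominates $\rho$ stochastically. This remains true after both measures are reweighted by the same positive function and normalised.

Let $0<x<x'$. The functions $\Psi(x,\cdot)$ and $\Psi(x',\cdot)-\Psi(x,\cdot)$ are nondecreasing. This gives the first condition in the definition of $\preceq$.

Since $\partial_{xy}\log\Psi\le0$, the ratio $\Psi(x',\cdot)/\Psi(x,\cdot)$ is nonincreasing. Average it against $\rho$ and against $\rho'$, each reweighted by $\Psi(x,\cdot)$. This gives $a_{\rho'}(x')/a_{\rho'}(x)\le a_\rho(x')/a_\rho(x)$, which is the second condition. ∎

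If $\tilde g$ solves (2) with rate $\tilde a$, then $f=x^2\tilde g$ satisfies
$$
(\partial_\tau+D)f=P(\tilde af)-\tilde af,\qquad P\phi(x)=\kappa x^\kappa\int_x^\infty\phi(y)\,y^{-\kappa-1}dy .\tag{12}
$$
The operator $P$ is positive, $P1=1$, and
$$
(D-\kappa)P=P(D-\kappa)=-\kappa .\tag{13}
$$
For $w\in\mathcal K$ and $f=x^\kappa q_w$, we have $P(wf)=\kappa f$ and $Df=(\kappa-w)f$. So $G_w$, when it is defined, is stationary for the rate $w$.

The next lemma is the key step.

**Lemma 5.** *Let $\tilde a$ be a rate on $[\sigma,\infty)$ with values in $\mathcal K$. Let $v_0\in\mathcal K$ with $G_{v_0}\in\mathcal P$. Then $\tilde g(\tau)=U_{\tilde a}(\tau,\sigma)G_{v_0}$ is positive and $C^1$ in $x$. For every $w\in\mathcal K$, its slope $\tilde v$ has the following properties.*

* *If $v_0\le w$ and $\tilde a(\tau)\preceq w$ for all $\tau$, then $\tilde v\le w$.*
* *If $v_0\ge w$ and $w\preceq\tilde a(\tau)$ for all $\tau$, then $\tilde v\ge w$.*

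*Proof.* Work on a bounded time interval, and let $f=x^2\tilde g$.

*Regularity.* By Lemma 3(a), each moment $m_k(\tilde g)$ with $k\ge1$ is bounded. Hence $P(\tilde af)\le\kappa\int_x^\infty\tilde a\,y\tilde g\,dy$ is bounded and decays faster than any power as $x\to\infty$. It is also continuous in $x$.

Duhamel's formula for (12) now shows that $f$ is positive, continuous, bounded and rapidly decaying. So $P(\tilde af)$ is $C^1$ in $x$, with derivative given by (13). Since $|D\tilde a|\le\tilde a$, we may differentiate Duhamel's formula in $x$. It follows that $Df$ is continuous, bounded, rapidly decaying, and absolutely continuous along characteristics.

*The equation for the slope.* Put
$$
Z=(D-\kappa+w)f=(w-\tilde v)f .
$$
From (12) and (13),
$$
\begin{aligned}
(\partial_\tau+D)(D-\kappa)f&=-D(\tilde af),\\
(\partial_\tau+D)(wf)&=fDw+wP(\tilde af)-w\tilde af,\\
PZ&=P(wf)-\kappa f .
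\end{aligned}
$$
Add the first two identities, substitute $Df+wf=Z+\kappa f$, and eliminate $\kappa f$ using the third. This gives
$$
(\partial_\tau+D+\tilde a)Z=\tilde aPZ+S,\tag{14}
$$
where
$$
S=f\,D(w-\tilde a)+\kappa x^\kappa\int_x^\infty\big[w(x)\tilde a(y)-\tilde a(x)w(y)\big]f(y)\,y^{-\kappa-1}dy .\tag{15}
$$
If $\tilde a\preceq w$, both terms in $S$ are nonnegative. If $w\preceq\tilde a$, both are nonpositive.

*The maximum principle.* In the first case $Z(\sigma)\ge0$. Given $\eta>0$, choose $R$ such that $|Z|\le\eta$ for $x\ge R$. The function $Z+\eta$ also solves (14). Backward characteristics from $x\le R$ stay in $(0,R]$, where $\tilde a$ is bounded. So $n(\tau)=\sup_x(Z+\eta)_-$ satisfies $n(\tau)\le C_R\int_\sigma^\tau n$, and hence $n=0$. Letting $\eta\to0$ gives $Z\ge0$. In the second case apply the same argument to $-Z$. ∎

Case 1 of Theorem 2 reduces to the following statement.

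**Proposition 6.** *The map $T$ has a fixed point $w_*$, independent of $u_0$, such that $G=G_{w_*}\in\mathcal P$ and $\|g(\tau)-G\|\to0$. If $\alpha>0$, the convergence is exponential.*

Indeed, $G$ is stationary for the rate $w_*=\mathcal B[G]/m_\alpha(G)$. So it is a profile with speed $\mu=m_\alpha(G)$, and (10) gives $-\dot s/s^\lambda\to\mu$.

For uniqueness, note that dilating a profile by $r$ multiplies the ratio $\mu/m_\alpha$ by $r^\beta$. So every profile has a dilation $\hat G$ with $\mu=m_\alpha(\hat G)$. This $\hat G$ is stationary for the rate $\mathcal A[\hat G]$, and it is therefore admissible by Lemma 3(a). Proposition 6 with $u_0=\hat G$ gives $\hat G=G$.

## 5. Proof of Proposition 6 when $\alpha>0$

**Step 1: the sequence $w_n$ converges geometrically.** By Lemma 4,
$$
w_0\preceq w_2\preceq w_4\preceq\cdots\preceq w_5\preceq w_3\preceq w_1 .
$$
Let $d_n=|w_{n+1}(1)-w_n(1)|$. Since $\alpha>0$, for $w_0\le v\le w_1$ we may renormalise $q_v$ so that $q_v(0)=1$. Then $q_{w_1}\le q_v\le q_{w_0}$. Define
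$$
N(v)=\int_0^\infty x^\nu vq_v\,dx,\qquad Q(v)=\int_0^\infty x^{\alpha+\nu}q_v\,dx,\qquad 
F(v)=\frac{N(v)}{Q(v)}=\int x^{-\alpha}v\,d\rho_v .
$$
Both $N$ and $Q$ are bounded above and below by positive constants, uniformly in such $v$.

The symmetry of $\Psi$ gives
$$
F(w_{n+1})=\iint\Psi\,d\rho_{w_n}\,d\rho_{w_{n+1}}=\int x^{-\alpha}w_{n+2}\,d\rho_{w_n}.
$$
Hence, by (11),
$$
|F(w_{n+1})-F(w_n)|\le C|w_{n+2}(1)-w_n(1)|=C(d_n-d_{n+1}).\tag{16}
$$

We next show that the left side of (16) is at least $cd_n$. Let $v\preceq\hat v$ be the pair $w_n,w_{n+1}$ in increasing order, and write $q=q_v$, $\hat q=q_{\hat v}$.

Suppose first that $\nu\le-1$. Then $N(v)=\int x^{\nu+1}\,d(1-q)$ is the mean of a nonincreasing function under the law with tail $q$. Since $\hat q\le q$, we get $N(\hat v)\ge N(v)$. By (11), $q-\hat q\ge cd_n$ on $[1,2]$, so $Q(v)-Q(\hat v)\ge cd_n$. Therefore $F(\hat v)-F(v)\ge cd_n$.

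Suppose next that $\nu>-1$. Integration by parts gives $N(v)=(\nu+1)\int x^\nu q\,dx$. Hence
$$
F(\hat v)-F(v)=\frac{\nu+1}{Q(v)Q(\hat v)}\iint_{x<y}(xy)^\nu(y^\alpha-x^\alpha)\,\hat q(x)q(y)\Big(1-e^{-\int_x^y(\hat v-v)\frac{dz}z}\Big)dx\,dy .
$$
The integrand is nonnegative. Restricting it to $[1,2]\times[3,4]$ and using (11) again gives the lower bound $cd_n$.

Together with (16), this yields $d_{n+1}\le\zeta d_n$ for some $\zeta<1$. So $w_n$ converges to a function $w_*$ that lies between $w_n$ and $w_{n+1}$ for every $n$. By Lemma 4, $Tw_*$ lies between $w_{n+1}$ and $w_{n+2}$ for every $n$, so $Tw_*=w_*$. Put $G=G_{w_*}\in\mathcal P$.

**Step 2: passing to the dynamics.** For $\tau\ge1$ define
$$
a_0=a,\qquad g_{n+1}=U_{a_n}(\cdot,1)G,\qquad a_{n+1}=\mathcal A[g_{n+1}].
$$
Since $w_0\preceq a_0$, Lemma 5 shows that $g_1$ has slope at least $w_0$. Lemma 4 then gives $w_0\preceq a_1\preceq w_1$.

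Suppose that $a_n$ lies between $w_{n-1}$ and $w_n$ in the order $\preceq$. By Lemma 5, the slope of $g_{n+1}$ lies between these two functions pointwise. By Lemma 4, $a_{n+1}$ then lies between $w_n$ and $w_{n+1}$ in the order $\preceq$. By induction and (11),
$$
\sup_{\tau\ge1}|a_n(\tau)-w_*|_*\le C\zeta^n,\tag{17}
$$
and all the $a_n$ satisfy (3) with the same $\Lambda$.

The quantity $(m_\alpha+m_{1+\beta})(g)$ is bounded for $\tau\ge1$. So Lemma 3(b),(d) and (9) give
$$
|a_{n+1}(\tau)-a(\tau)|_*\le Ce^{-\omega\tau}+C\int_1^\tau e^{-\omega(\tau-r)}|a_n(r)-a(r)|_*\,dr ,
$$
with constants independent of $n$. Since $a_0=a$, induction yields a constant $C_1>1$ such that
$$
|a_n(\tau)-a(\tau)|_*\le C_1^{\,n}e^{-\omega\tau/2}.\tag{18}
$$
Take $n=\lfloor\omega\tau/(4\log C_1)\rfloor$ in (17) and (18). This gives $|a(\tau)-w_*|_*\le Ce^{-\gamma\tau}$ for some $\gamma\in(0,\omega)$. Finally, Lemma 3(d) with $\tilde g\equiv G$ gives $\|g(\tau)-G\|\le Ce^{-\gamma\tau}$. ∎

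## 6. Proof of Proposition 6 when $\alpha=0$

Now $\nu>-1$ and $h=1/(\nu+1)$, and the functions in $\mathcal K$ extend continuously to $x=0$. If $\rho_v\ne\delta_0$, integration by parts gives
$$
\int v\,d\rho_v=\nu+1.\tag{19}
$$
The boundary term $x^{\nu+1}q_v$ vanishes along a sequence $x\to0$, because $x^\nu q_v$ is integrable.

In particular, $w_1(0)=\int y^\beta d\rho_{w_0}=\nu+1$. It follows that $w_2=w_0$, so the iteration of Section 5 does not converge. The symmetry of $\Psi$ still gives the following rigidity.

**Lemma 7.** *Let $x^\beta\le v^-\le v^+$ be locally bounded, with $Tv^+\le v^-$ and $v^+\le Tv^-$ a.e. Then $v^-=Tv^+$ a.e.*

*Proof.* First, $\rho_{v^-}\ne\delta_0$. Otherwise $v^-\le Tv^-=w_0$, so $v^-=w_0$, whereas $\rho_{w_0}\ne\delta_0$.

Next, $\int Tv^-\,d\rho_{v^+}\ge\nu+1$. If $\rho_{v^+}\ne\delta_0$, this follows from $v^+\le Tv^-$ and (19). If $\rho_{v^+}=\delta_0$, then $Tv^-(0)\ge\nu+1$, since otherwise $x^\nu q_{v^+}$ would be integrable.

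By (19) and the symmetry of $\Psi$,
$$
\nu+1=\int v^-d\rho_{v^-}\ge\int Tv^+d\rho_{v^-}=\int Tv^-d\rho_{v^+}\ge\nu+1 .
$$
So equality holds throughout. Since $\rho_{v^-}$ has a positive density, the lemma follows. ∎

**Step 1: compactness.** Let $g_1=U_a(\cdot,1)G_{w_0}$. By Lemma 3(c), $\|g_1-g\|\to0$. By Lemma 5, the slope of $g_1$ is at least $w_0$, so $x^{-\nu}g_1$ is nonincreasing.

The moment $m_2(g_1)$ is bounded by Lemma 3(a). For small $\eta>0$, (5) shows that $y=m_{-\eta}(g_1)$ satisfies
$$
y'\le(1+\eta)\Big(\frac{a(\tau,x_0)}{\nu+1-\eta}-1\Big)y+C .
$$
By (4), $y$ is bounded once $\eta<(1-\vartheta)(\nu+1)$. These two moment bounds and Helly's theorem make $\{g_1(\tau)\}$ precompact for $\|\cdot\|$.

Hence the set $\Omega\subset\mathcal P$ of limit points of $g(\tau)$ as $\tau\to\infty$ is nonempty and compact, and $\operatorname{dist}(g(\tau),\Omega)\to0$.

**Step 2: a trapping principle.** *Let $\tilde a$ be a $\mathcal K$-valued rate with $|\tilde a-a|_*\to0$. Suppose that $w^-\preceq\tilde a(\tau)\preceq w^+$ for some $w^\pm\in\mathcal K$. Then every element of $\Omega$ has the form $G_v$ with $w^-\le v\le w^+$.*

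To prove this, note that $\tilde a$ is tame on $[\sigma,\infty)$ for large $\sigma$. Hence so is $w^-$. In particular $w^-(0)<\nu+1$, so $G_{w^-}\in\mathcal P$. Put
$$
\tilde g=U_{\tilde a}(\cdot,\sigma)G_{w^-}.\tag{20}
$$
By Lemma 3(d), $\|\tilde g-g\|\to0$. By Lemma 5, $\tilde g/(x^\nu q_{w^-})$ is nonincreasing and $\tilde g/(x^\nu q_{w^+})$ is nondecreasing. Both properties pass to the limit. A nonzero function with these properties is positive and locally Lipschitz, and its slope lies between $w^-$ and $w^+$. This proves the principle.

By Lemma 4 and (9), the principle applies to $\tilde a=\mathcal A[g_1]$ and the pair $(w_0,w_1)$. So every element of $\Omega$ has slope between $w_0$ and $w_1$.

**Step 3: envelopes.** Let $(G_{v_j})$ be a dense sequence in $\Omega$, and put
$$
v^-=\inf_jv_j,\qquad v^+=\sup_jv_j,\qquad w^-=Tv^+,\qquad w^+=Tv^-.
$$
Let $j(\tau)$ be the least $j$ such that $\|g(\tau)-G_{v_j}\|\le\operatorname{dist}(g(\tau),\Omega)+e^{-\tau}$. Put $\tilde a(\tau)=Tv_{j(\tau)}$.

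Then $|\tilde a-a|_*\to0$ by (9), and $w^-\preceq\tilde a\preceq w^+$ by Lemma 4. Step 2 gives $w^-\le v^-\le v^+\le w^+$. By Lemma 7,
$$
v^-=w^-\quad\text{a.e.}\tag{21}
$$
From now on, write $w=w^-$ and $d(\tau)=\tilde a(\tau,1)-w(1)\ge0$. Let $\tilde g$ be given by (20) for this $\tilde a$, and let $\tilde v$ be its slope.

**Step 4: a strict maximum principle.** We claim that
$$
\liminf_{\tau\to\infty}\int_{\tau-L}^\tau d(r)\,dr=0\qquad\text{for every }L>0.\tag{22}
$$
Suppose instead that, for some $L$, the integral is at least $\eta>0$ for all large $\tau$.

We have $w_0\le\tilde v\le w_1$ and $w_1(0)<\kappa$. So $m_1(x^\nu q_{\tilde v})\asymp1$. Hence $f=x^2\tilde g$ is bounded above and below on compact subsets of $(0,\infty)$, uniformly in time.

Let $\chi=\tilde a/w-1$, which is nonincreasing in $x$. For $x\le2$, (11) gives
$$
\chi(\tau,x)\ge\chi(\tau,2)\ge d(\tau)/w(2).
$$
On the other hand, $\chi(\tau,y)\le y^{-\beta}w_1(y)-1$, and the right side tends to $0$ as $y\to\infty$ by (8). Choose $R\ge2$ such that $\chi(\tau,y)\le\eta/(2Lw(2))$ for all $y\ge R$.

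By Lemma 5, $Y=(\tilde v-w)f\ge0$. By (14) and (15), for $e^{-L}\le x\le2$,
$$
(\partial_\tau+D+\tilde a)Y\ \ge\ \kappa x^\kappa w(x)\int_R^{R+1}\big(\chi(x)-\chi(y)\big)w(y)f(y)\frac{dy}{y^{\kappa+1}}\ \ge\ c\Big(d(\tau)-\frac\eta{2L}\Big)_+ .
$$
Integrate along characteristics over $[\tau-L,\tau]$. This gives $Y(\tau,x)\ge c\eta$ for $1\le x\le2$ and all large $\tau$. Hence $\tilde v\ge w+c'$ on $[1,2]$ for some $c'>0$.

As in Step 2, this slope bound passes to every element of $\Omega$. So $v^-\ge w+c'$ a.e. on $[1,2]$. This contradicts (21) and proves (22).

**Step 5: convergence.** By (22), there are times $\tau_n\ge\sigma+2n$ with $\int_{\tau_n-n}^{\tau_n}d\le1/n$. Choose $\tau_n'\in[\tau_n-1,\tau_n]$ with $d(\tau_n')\le1/n$.

By (11), $|\tilde a-w|_*\le d$. Apply Lemma 3(d), starting at time $\tau_n-n$, to $\tilde g$ and the stationary solution $G_w$. It gives $\tilde g(\tau_n')\to G_w$. Hence $g(\tau_n')\to G_w$, and so $a(\tau_n')\to Tw$. But $\tilde a(\tau_n')\to w$ and $|\tilde a-a|_*\to0$. Therefore $Tw=w$.

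By (21), $w^+=Tv^-=Tw=w$. Step 2 now gives $\Omega=\{G_w\}$, which means that $g(\tau)\to G_w$.

**Step 6: $T$ has only one fixed point.** Let $w$ and $\hat w$ be fixed points with $w(1)\le\hat w(1)$. Put $v^-=\min(w,\hat w)$ and $v^+=\max(w,\hat w)$. By Lemma 4, both $w$ and $\hat w$ lie between $Tv^+$ and $Tv^-$ in the order $\preceq$. So Lemma 7 and continuity give $v^-=Tv^+$ everywhere.

In particular $w(1)=Tv^+(1)$. By (11), $w=Tv^+=v^-\le\hat w$. Applying $T$ gives $\hat w\le w$. Hence $w=\hat w$, and the limit in Step 5 does not depend on $u_0$. ∎

This completes the proof of case 1 of Theorem 2.

## 7. General daughter distributions when $\lambda>1$

Now $b$ is any function satisfying (B). Since $\lambda>1$, we have $\alpha>0$, so all rates are tame.

Let $\mathcal W$ be the set of functions $w\asymp x^\alpha+x^\beta$ such that $x^{-\alpha}w$ is nondecreasing and $x^{-\beta}w$ is nonincreasing. By (7), $\mathcal B[\phi]\in\mathcal W$ for every $\phi\in\mathcal P$. Define a metric on $\mathcal W$ by
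$$
\Delta(w,\hat w)=\inf\{\ell\ge0:\ w(e^{-\ell}x)\le\hat w(x)\le w(e^\ell x)\ \text{for all }x>0\}.
$$
It is complete, because $\alpha\Delta\le\sup|\log(\hat w/w)|\le\beta\Delta$.

By Lemma 3(c), each $w\in\mathcal W$ has a unique stationary state $H_w\in\mathcal P$ for (2), and $H_w$ attracts all of $\mathcal P$. Put $\Gamma w=\mathcal B[H_w]$ and
$$
\zeta=\frac{1-\alpha}\beta<1 .
$$

**Lemma 8.** *Let $w\in\mathcal W$. Let $\tilde a$ be a $\mathcal W$-valued rate with $\Delta(\tilde a(\tau),w)\le\ell$ for all $\tau\ge\sigma$. Then*
$$
\Delta\big(\mathcal B[U_{\tilde a}(\tau,\sigma)H_w],\ \Gamma w\big)\le\zeta\ell\qquad\text{for all }\tau\ge\sigma .
$$

*Proof.* Let $X^*$ have density $xH_w$. Let $X$ be the process with rate $\tilde a$, started at time $\sigma$ from the law of $X^*$. We first prove the stochastic inequalities
$$
e^{-\ell}X^*\le_{\rm st}X_\tau\le_{\rm st}e^\ell X^* .\tag{23}
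$$

Let $\xi_0$ have the law of $e^\ell X^*$. Put $\xi_k=\xi_0\Theta_1\cdots\Theta_k$, where the $\Theta_i$ are independent copies of $\Theta$. Using these jump factors, run an auxiliary process with rate $w$ from the point $e^{-\ell}\xi_0$. Let $K_1\le K_2$ be its numbers of jumps after times $\ell$ and $2\ell$.

By stationarity, $\xi_{K_1}$ has the law of $X^*$, and $\xi_{K_2}$ has the law of $e^{-\ell}X^*$. For each $i$, the jump factors after index $K_i$ are independent copies of $\Theta$, independent of $\xi_{K_i}$.

Conditionally on all these variables, start three pure birth processes at time $\sigma$ from the states $0\le K_1\le K_2$. In state $k$ at time $\tau$, give them the respective birth rates
$$
w(e^{-\ell}y)\le\tilde a(\tau,y)\le w(e^\ell y),\qquad y=e^{\tau-\sigma}\xi_k .
$$
Birth processes with ordered initial states and ordered rates can be coupled so that they stay ordered.

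For each of the three birth processes $n(\tau)$, the process $e^{\tau-\sigma}\xi_{n(\tau)}$ is the process of Section 2 with the corresponding rate. The middle one has the law of $X$. By scaling, the first and third are stationary, with the laws of $e^\ell X^*$ and $e^{-\ell}X^*$. Since $\xi_k$ decreases in $k$, (23) follows.

Since $\beta\le1$, the function $y\mapsto\Phi(x,y)/y$ is nonincreasing. Also
$$
\mathcal B[U_{\tilde a}(\tau,\sigma)H_w](x)=E\big[\Phi(x,X_\tau)/X_\tau\big].
$$
By (23) and homogeneity, this quantity lies between
$$
e^{(\lambda-1)\ell}\,\Gamma w(e^{-\ell}x)\qquad\text{and}\qquad e^{-(\lambda-1)\ell}\,\Gamma w(e^\ell x).
$$
Finally, $x^{-\beta}\Gamma w$ is nonincreasing and $\beta(1-\zeta)=\lambda-1$. So the lower bound is at least $\Gamma w(e^{-\zeta\ell}x)$, and the upper bound is at most $\Gamma w(e^{\zeta\ell}x)$. ∎

**Existence and uniqueness of the profile.** Take $\tilde a$ constant in time in Lemma 8 and let $\tau\to\infty$. This shows that $\Gamma$ is a contraction of $(\mathcal W,\Delta)$. Let $w_*$ be its fixed point, and put $G=H_{w_*}$.

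The profiles of speed $1$ are exactly the functions $H_w$ with $\Gamma w=w$. Since $\lambda\ne1$, every profile has a dilation of speed $1$. So $G$ is the unique profile up to dilation.

**Convergence.** Put
$$
\bar s(t)=\big(1+(\lambda-1)t\big)^{-1/(\lambda-1)},\qquad \tau=-\log\bar s,\qquad u(t,x)=\bar s^{-2}\bar g(\tau,x/\bar s).
$$
Then $\bar g$ solves (2) with rate $\bar a=\mathcal B[\bar g]$.

By (10) and $m_\alpha(g)\asymp1$, the scale $s$ of Section 3 satisfies $s\asymp\bar s$. So $m_\alpha(\bar g)$ and $m_\beta(\bar g)$ are bounded above and below. Hence $\sup_\tau\Delta(\bar a(\tau),w_*)<\infty$.

For $\tau\ge1$ define
$$
a_0=\bar a,\qquad a_{n+1}=\mathcal B\big[U_{a_n}(\cdot,1)G\big].
$$
Lemma 8 gives $\sup_{\tau\ge1}\Delta(a_n(\tau),w_*)\le C\zeta^n$. So (17) holds, and the $a_n$ satisfy (3) uniformly.

We also have $|\mathcal B[\phi]|_*\le C\|\phi\|$. Lemma 3(d) therefore yields (18), with $\bar a$ in place of $a$, exactly as in Section 5. The same choice of $n$ gives $|\bar a(\tau)-w_*|_*\le Ce^{-\gamma\tau}$. One more application of Lemma 3(d) gives
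$$
\|\bar g(\tau)-G\|\le Ce^{-\gamma\tau}=C\,\bar s(t)^\gamma .
$$
Since $\dot{\bar s}=-\bar s^\lambda$, this proves case 2 of Theorem 2. ∎
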